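# A short proof of the degrees of freedom regions of MIMO networks with full-duplex receiver cooperation and no CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-user MIMO interference and broadcast channels are considered when the transmitters have no channel state information (CSIT) and the receivers cooperate through full-duplex radios. For receivers with equally many antennas, Vaze and Varanasi obtained the degrees of freedom (DoF) regions by a reduction to networks with Shannon feedback. A short, self-contained proof of that result is given here. The converse works on the original network. It rests on a single non-increasing sequence, which handles both channels and all antenna configurations at once. The two resulting inequalities are exactly the time budgets of a three-phase scheme, so no corner point has to be computed. For interference channels with at least twice as many transmit as receive antennas, a second converse is given that reduces the problem to a point-to-point bound.

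**Index Terms.** Broadcast channel, degrees of freedom, full-duplex, interference channel, MIMO, receiver cooperation.

## I. Introduction

How many DoF a MIMO network offers depends on what its transmitters know. With perfect CSIT, the two-user broadcast channel (BC) and interference channel (IC) are well understood [2], [3], and full-duplex cooperation adds no DoF to the IC [4]. Without CSIT, much of the spatial gain is lost [5], [6]. Maddah-Ali and Tse [7] found that outdated CSIT recovers part of it. The DoF region of the MIMO IC was later determined with delayed CSIT [8], and with Shannon feedback, where past outputs are fed back too [9], [10].

Vaze and Varanasi [1] showed that the same gain is available with no feedback at all, if the receivers can talk to each other in band. Their main result is the DoF region of the IC and of the BC with $N$ antennas at each receiver [1, Theorems 5 and 7]. Their converse has three layers:

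1. The cooperating receivers are replaced by extra transmit antennas and Shannon feedback.
2. The outer-bound of [9] is applied to the enhanced IC. For the BC, it is first extended to a cognitive radio channel.
3. The IC with at most $N$ antennas at some transmitter is treated separately, through [4] and [6].

In this paper, all three layers are dropped. We list the receive antennas, with those of receiver 2 first, and let $a_k$ be the new information that antenna $k$ carries about message 1. The sequence $a_k$ is non-increasing, and it is bounded once $k$ exceeds the number of transmit antennas. User 1 gains at most the sum of all the terms, while user 2 loses at least the sum of the first $N$. Comparing the two sums gives the converse. The only outside tools are basic entropy inequalities and the point-to-point coding theorem.

The ingredients have a history. The symmetry between antennas is the "statistical equivalence of channel outputs" of [8], [9], and the monotonicity argument goes back to Han [12]. Lemma 1 below is a term-by-term form of the entropy-ratio inequality in [8] and [11, Lemma 1]. Subtracting the cooperative signals by means of past outputs is done in [4, Lemma 8]. The three-phase scheme is that of [1], which follows [7]. Our contribution is the shorter route through these ideas, together with the second converse. The latter is a replication argument in the spirit of [13], [14], but we have not seen it applied to cooperating receivers.

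Section II describes the networks, and Section III states the results. The outer-bound is proved in Section IV and is shown to be achievable in Section V. Section VI concludes.

## II. Models of the Interference and Broadcast Channels with Receiver Cooperation

We write T$i$ and R$i$ for the $i$th transmitter and receiver. Throughout, $\{i,j\}=\{1,2\}$.

### A. The MIMO IC with Receiver Cooperation

In the $(M_1,M_2,N_1,N_2)$ IC, T$i$ has $M_i$ antennas and R$i$ has $N_i$ antennas. R$i$ transmits $X_{Ri}(t)\in\mathbb C^{N_i}$ and receives

$$Y_i(t)=H_{i1}(t)X_1(t)+H_{i2}(t)X_2(t)+G_{ij}(t)X_{Rj}(t)+W_i(t).$$

All entries of the channel matrices and noises are i.i.d. $\mathcal{CN}(0,1)$, also across time. Each transmitted vector has expected power at most $P$.

The messages $\mathcal M_1,\mathcal M_2$ are independent and uniform, with rates $R_1,R_2$. The signal $X_i(t)$ depends only on $\mathcal M_i$. R$i$ knows every channel matrix except $G_{ji}$, and $X_{Ri}(t)$ depends only on the outputs and matrices that R$i$ has seen before time $t$.

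The DoF region $\mathbf D^{\rm rx\text{-}coop}$ is the closure of the set of limits $\lim_{P\to\infty}(R_1(P),R_2(P))/\log P$ of achievable rate pairs. It is convex by time sharing.

Let $\mathbf D^{\rm coop}$ denote the region with perfect CSI and cooperation among all terminals. By [4, Corollary 11] and the single-user bounds, it is given by $0\le d_i\le\min(M_i,N_i)$ and

$$d_1+d_2\le\min\{M_1+M_2,\ N_1+N_2,\ \max(M_1,N_2),\ \max(M_2,N_1)\}.$$

We use this formula only to identify one of the regions that we obtain.

### B. The MIMO BC with Receiver Cooperation

In the $(M,N_1,N_2)$ BC, one transmitter with $M$ antennas sends a function $X(t)$ of both messages, and

$$Y_i(t)=H_i(t)X(t)+G_{ij}(t)X_{Rj}(t)+W_i(t).$$

The other assumptions are unchanged. For the BC we set $M_1=M_2=M$.

## III. Main Results

### A. Outer-Bound

**Theorem 1.** *Let $\mu_i=\max\{N_j,\min(M_i,N_1+N_2)\}$. In both the IC and the BC with receiver cooperation, every DoF pair satisfies*

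$$\frac{d_i}{\mu_i}+\frac{d_j}{N_j}\le 1\qquad\text{and}\qquad d_i\le M_i,\qquad i=1,2. \tag{1}$$

*In the BC, it also satisfies $d_1+d_2\le M$.*

*Proof:* See Section IV-A. ∎

Theorem 1 contains all the inequalities displayed in [1, Theorems 1, 2 and 4].

### B. DoF Regions with Receiver Cooperation

**Theorem 2** ([1, Theorem 5]). *Consider the IC with $N_1=N_2=N$. If $\min(M_1,M_2)\le N$, then*

$$\mathbf D^{\rm rx\text{-}coop}=\{(d_1,d_2):\ 0\le d_i\le M_i,\ d_1+d_2\le N\}=\mathbf D^{\rm coop}. \tag{2}$$

*Otherwise, with $m_i=\min(M_i,2N)$,*

$$\mathbf D^{\rm rx\text{-}coop}=\Big\{(d_1,d_2)\in\mathbb R_+^2:\ \frac{d_1}{m_1}+\frac{d_2}{N}\le1,\ \ \frac{d_1}{N}+\frac{d_2}{m_2}\le1\Big\}. \tag{3}$$

*Proof:* The converse is Theorem 1, since $\mu_i=N$ when $M_i\le N$ and $\mu_i=m_i$ otherwise. The second equality in (2) is read off from the formula for $\mathbf D^{\rm coop}$. Achievability is proved in Section V. ∎

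**Theorem 3** ([1, Theorem 7]). *For the BC with $N_1=N_2=N$, the DoF region is $\{(d_1,d_2)\in\mathbb R_+^2: d_1+d_2\le M\}$ if $M\le N$. Otherwise, it is (3) with $m_1=m_2=\min(M,2N)$.*

*Proof:* The converse is Theorem 1. Achievability is proved in Section V. ∎

**Remark 1.** For $M<N$, the formula printed in [1, Theorem 7] reduces to $d_1+d_2\le N$, which exceeds the bound $d_1+d_2\le M$. Theorem 3 corrects this case and agrees with [1] for $M\ge N$.

**Remark 2.** A side result, [1, Theorem 6], concerns a class of ICs with $N_1\ne N_2$. We do not reprove it, because it is false as stated. The $(5,1,4,2)$ IC meets its hypotheses, and the region claimed there contains $(3,1)$. However, (1) requires $d_1/5+d_2/2\le1$. The scheme given in [1] reaches the claimed corner point when $N_1=N_2+M_2$, as in the $(4,1,3,2)$ example treated there.

## IV. Proof of the Outer-Bound

### A. Proof of Theorem 1

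By symmetry, take $i=1$. Fix a code of length $n$, and let $S$ denote all channel matrices in the block. Put $K=N_1+N_2$ and $M=M_1$. In the IC, write $X$ for $X_1$.

Stack the outputs, with those of R2 on top:

$$Y(t)=\begin{bmatrix}Y_2(t)\\ Y_1(t)\end{bmatrix}=Z(t)+V(t),\qquad Z(t)=H(t)X(t)+W(t).$$

Here $H(t)$ is the $K\times M$ channel matrix seen by $X(t)$, and $W(t)$ is the stacked noise. The term $V(t)$ collects the contributions of $X_{R1}(t)$, $X_{R2}(t)$ and, in the IC, $X_2(t)$.

Let $U(t)$ consist of $\mathcal M_2$, the past outputs $Y^{t-1}$, and all of $S$ except $H(t)$. Thus $(H(t),U(t))$ is the same as $(\mathcal M_2,Y^{t-1},S)$. Causality gives two facts:

- **(F1)** $V(t)$ is a function of $U(t)$.
- **(F2)** The $K$ rows of $[H(t)\ \ W(t)]$ are i.i.d. and independent of $(X(t),U(t))$.

Denote the entries of $Z(t)$ by $z_k(t)$ and those of $W(t)$ by $w_k(t)$. Define

$$a_k=\frac1n\sum_{t=1}^n h\big(z_k(t)\,\big|\,z_1(t),\dots,z_{k-1}(t),H(t),U(t)\big)-\log\pi e,\qquad 1\le k\le K.$$

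**Lemma 1.** *We have $\log(1+P)\ge a_1\ge\dots\ge a_K\ge0$. Moreover, $a_k\le c$ for all $k>M$, where $c\ge0$ is a finite constant that depends only on $M$.*

*Proof:* We argue slot by slot and omit $t$. The first inequality holds because $\mathbb E|z_1|^2\le1+P$. The last holds because conditioning further on $X$ leaves $h(w_K)=\log\pi e$. For those in between,

$$h(z_{k+1}\mid z_1,\dots,z_k,H,U)\le h(z_{k+1}\mid z_1,\dots,z_{k-1},H,U)=h(z_k\mid z_1,\dots,z_{k-1},H,U).$$

The equality follows from (F2), by exchanging rows $k$ and $k+1$.

Now let $M<K$. Almost surely, row $M+1$ of $H$ is a linear combination of the first $M$ rows. Let $b=(b_1,\dots,b_M)$ be its coefficients. Then

$$z_{M+1}-\sum_{l\le M}b_lz_l=w_{M+1}-\sum_{l\le M}b_lw_l,$$

which is $\mathcal{CN}(0,1+\|b\|^2)$ given $H$. Hence $a_{M+1}\le c:=\mathbb E\log(1+\|b\|^2)$.

It remains to see that $c$ is finite. The vector $(-b,1)$ spans the left null space of an $(M+1)\times M$ Gaussian matrix, and by unitary invariance this is a uniformly distributed line. So $1+\|b\|^2$ has the law of $\|\gamma\|^2/|\gamma_{M+1}|^2$ with $\gamma\sim\mathcal{CN}(0,I_{M+1})$, and the logarithm of this ratio has finite mean. ∎

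We next bound the rates. Below, $\epsilon_n\to0$ is the term from Fano's inequality.

The first message can be decoded from $(Y^n,S)$. Given both messages, $S$ and $Y^{t-1}$, only the noise in $Y(t)$ is unknown. Therefore, by (F1) and the chain rule,

$$R_1-\epsilon_n\le\frac1n I(\mathcal M_1;Y^n\mid\mathcal M_2,S)=\frac1n\sum_{t}h\big(Z(t)\mid H(t),U(t)\big)-K\log\pi e=\sum_{k\le K}a_k. \tag{4}$$

Each antenna of R2 receives power at most $1+3P$, since the current channel matrices have zero mean and are independent of each other and of the current inputs. Conditioning reduces entropy, so (F1) also gives

$$\begin{aligned}
R_2-\epsilon_n&\le\frac1n h(Y_2^n\mid S)-\frac1n h(Y_2^n\mid\mathcal M_2,S)\\
&\le N_2\log\big(\pi e(1+3P)\big)-\frac1n\sum_t h\big(Y_2(t)\mid H(t),U(t)\big)\\
&=N_2\log(1+3P)-\sum_{k\le N_2}a_k .
\end{aligned}\tag{5}$$

Let $\theta$ be the average of $a_1,\dots,a_{N_2}$. Since $\mu_1\ge N_2$ and the sequence is non-increasing, its first $\mu_1$ terms sum to at most $\mu_1\theta$. Any later term has index $k>M$, and so is at most $c$. Thus (4) and (5) become

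$$R_1-\epsilon_n\le\mu_1\theta+Kc,\qquad R_2-\epsilon_n\le N_2\big(\log(1+3P)-\theta\big).$$

Eliminating $\theta$ and letting $n\to\infty$, we obtain

$$\frac{R_1}{\mu_1}+\frac{R_2}{N_2}\le\log(1+3P)+Kc .$$

This proves the first inequality in (1).

Lemma 1 and (4) also give $R_1\le M\log(1+P)+Kc$, which proves the second. This last bound used only that the message can be decoded from $(Y^n,S)$. In the BC we may therefore apply it with $(\mathcal M_1,\mathcal M_2)$ as the first message and no second message. This gives $d_1+d_2\le M$. ∎

**Remark 3.** Facts (F1) and (F2) still hold if the transmitters see all past outputs and channel matrices. The same proof therefore covers receiver cooperation combined with Shannon feedback.

### B. A Second Converse for the IC with $M_1,M_2\ge2N$

This subsection is not needed for Theorems 1–3. It shows that when $N_1=N_2=N$ and $M_1,M_2\ge2N$, even Lemma 1 can be avoided. By symmetry, it is enough to prove $d_1+2d_2\le2N$.

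Run the code on two networks, A and B. They share the message $\mathcal M_1$ and hence, there being no CSIT, the signal $X_1$. They carry independent messages $\mathcal M_2^A$ and $\mathcal M_2^B$. Network B uses the same matrices and noises as A, except that $(H_{11},W_1)$ and $(H_{21},W_2)$ are exchanged. Each network on its own has the original law.

With $Z_i=H_{i1}X_1+W_i$ taken from network A, the four outputs are

$$Y_1^A=Z_1+V_1^A,\qquad Y_2^A=Z_2+V_2^A,\qquad Y_1^B=Z_2+V_1^B,\qquad Y_2^B=Z_1+V_2^B .$$

At time $t$, the $V$ terms are determined by $S$, $\mathcal M_2^A$, $\mathcal M_2^B$ and the outputs before $t$.

An observer who has $S$, $Y_2^A$ and $Y_2^B$ first decodes $\mathcal M_2^A$ and $\mathcal M_2^B$. It then moves forward in time. Knowing all four outputs before $t$, it computes the $V$ terms and subtracts them from its two observations. This yields $Z_1(t)$ and $Z_2(t)$, and hence all four outputs at time $t$. In the end it holds $Y_1^A$ and decodes $\mathcal M_1$.

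So all three messages are reliably decoded from $2N$ antennas. Given the messages, $S$ and the earlier observations, the same recursion shows that each new observation is a known vector plus $(W_2(t),W_1(t))$. Fano's inequality now gives $R_1+2R_2\le2N\log(1+3P)$. ∎

## V. Proof of Achievability in Theorems 2 and 3

Each scheme below repeats a fixed frame. In every frame, R$i$ applies a linear map to its outputs and obtains $\sqrt P\,u+\nu$, where $u\sim\mathcal{CN}(0,I_s)$ holds its $s$ data symbols. The noise $\nu$ is independent of both users' symbols. Given the matrices known to R$i$, it is Gaussian, with a covariance $\Sigma$ that is almost surely finite and nonsingular and does not depend on $P$.

Coding across frames achieves the rate $\mathbb E\log\det(I+P\Sigma^{-1})$ per frame [15]. By Fatou's lemma, this is at least $(s-o(1))\log P$. It is therefore enough to count symbols.

### A. The $(2,2,1,1)$ MIMO IC

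We first recall the smallest case of the scheme of [1]. In slot 1, T1 sends two symbols, and each receiver obtains one equation in them. In slot 2, T2 does the same. In slot 3, each receiver transmits the equation that it overheard. Both receivers now have two equations in their own two symbols, so $(2/3,2/3)$ is achieved.

### B. General Case with $M_1,M_2>N$

Take any rational point $(d_1,d_2)$ of the region (3); such points are dense in it. Choose a frame length $T$ for which $t_i=Td_i/m_i$, $i=1,2$, are integers, and put $t_3=T-t_1-t_2$. The inequality $d_i/N+d_j/m_j\le1$ is then the same as

$$(m_i-N)\,t_i\le N\,t_3 . \tag{6}$$

In particular, $t_3\ge0$. The frame has three phases.

*Phase $i$ ($i=1,2$), of $t_i$ slots.* T$i$ sends $m_i$ new symbols per slot, one per antenna, each with power $P/m_i$. All other terminals are silent. In each slot, R$j$ stores the outputs of its first $m_i-N\le N$ antennas.

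*Phase 3, of $t_3$ slots.* The transmitters are silent. Both receivers send their stored samples, at most $N$ per slot. By (6), there is room for all of them. Each sample has power $1+P$, so scaling by $1/\sqrt{2N}$ meets the power constraint for $P\ge1$.

In Phase 3, R$i$ hears only R$j$, and it inverts the $N\times N$ matrix $G_{ij}(t)$. For each slot of Phase $i$, it then has its own $N$ samples and $m_i-N$ samples from R$j$. These are $m_i$ noisy equations in $m_i$ symbols. Their coefficient matrix is i.i.d. Gaussian, hence almost surely invertible, and it is known to R$i$. So R$i$ obtains $m_it_i=Td_i$ symbols per frame, as required.

T1 and T2 are never active together, so one transmitter can play both roles. The same scheme thus achieves (3) in the BC with $M>N$.

### C. The Remaining Cases

No cooperation is needed here. The vertices of the polygon (2) are integer points. At such a point, T$i$ sends $d_i$ symbols per slot from $d_i$ antennas. Since $d_1+d_2\le N$, each receiver separates all the symbols by zero-forcing. In the BC with $M\le N$, the points $(M,0)$ and $(0,M)$ are achieved in the same way. Time sharing completes the proof. ∎

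## VI. Conclusion

The DoF regions of the two-user MIMO IC and BC with full-duplex receiver cooperation, no CSIT and equally many antennas at the receivers were derived directly from the channel model. One non-increasing sequence gives the converse for both networks, and the resulting inequalities prescribe the phase lengths of an optimal scheme. The outer-bound holds for arbitrary numbers of antennas, but the general DoF region for $N_1\ne N_2$ is not determined here.
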